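\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\cov{\operatorname{cov}}
\newcommand\spa{\operatorname{sp}}
\newcommand\bbZ{\mathbb Z}
\newcommand\eps{\varepsilon}

\begin{document}
\title{The second-order term in covering by translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group of order $n$ can be covered by
$(\log k-\omega(1))n/k$ translates of any of its $k$-element subsets.
This gives a negative answer to a question of Bollob\'as, Janson and
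Riordan, who asked whether the greedy bound $\log k+O(1)$ on the covering
multiplicity is sharp up to an additive constant. For Abelian groups, and
for the integers, we find the order of the second term: the worst covering
multiplicity of a $k$-set is $\log k-\Theta(\log\log k)$.
\end{abstract}

\maketitle

\section{Introduction}

The problem of covering a group economically by translates of an arbitrary
set goes back to the work of Lorentz~\cite{Lorentz} and
Newman~\cite{Newman} on additive complements. The standard methods are to
choose the translates greedily or at random. For a set with $k$ elements,
both cover an average point at most $\log k+O(1)$ times. The greedy bound
is an instance of the theorem of Johnson~\cite{Johnson},
Lov\'asz~\cite{Lovasz} and Stein~\cite{Stein} on general set systems.

For a non-empty subset $S$ of a finite group $G$, write
\[
 \tau(S,G):=\min\{|T|:TS=G\},\qquad
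 \kappa(S,G):=\tau(S,G)\,|S|/|G|
\]
for its \emph{covering number} and \emph{covering multiplicity}. Let
$\sigma_k$ be the supremum of $\kappa(S,G)$ subject to $|S|=k$, and let
$\sigma_k^{\rm ab}$ be the same supremum with $G$ Abelian. Bollob\'as,
Janson and Riordan~\cite[Corollary 3.2 and Theorem 4.5]{BJR} proved that
\begin{equation}\label{old}
 \log k-O(\log\log k)\le\sigma_k\le H_k\le\log k+1,
\end{equation}
where $H_k$ is the harmonic number. They asked~\cite[Question 4.6]{BJR} for
the order of $\log k-\sigma_k$, and in particular whether this difference
is bounded.

As far as we know, the upper bound in \eqref{old} has not been lowered by
an unbounded amount, even for cyclic groups. For general set systems, local
search gives algorithms whose approximation ratio beats $H_k$ by a constant
(see Duh and F\"urer~\cite{DF}), and Berger and Holzman~\cite{BH} recently
found the exact integrality gap for $k=3$. Much better coverings exist for
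special sets $S$; see, for example, Barnes and Jaffe~\cite{BJ}.

We shall show that the difference is unbounded. For all large $k$,
\begin{equation}\label{new1}
 \sigma_k\le\log k-\tfrac1{13}\log\log\log k
\end{equation}
(Theorem~\ref{Tgen}). For Abelian groups we prove the stronger bound
\begin{equation}\label{new2}
 \sigma_k^{\rm ab}\le\log k-\tfrac1{100}\log\log k
\end{equation}
(Theorem~\ref{Tab}), which is best possible apart from the constant
$1/100$. The same then holds for Newman's problem of covering $\bbZ$
(Theorem~\ref{TZ}). For non-Abelian groups we do not determine the order of
the difference: it lies between $\log\log\log k$ and $\log\log k$.

The saving is made at the end of the covering process. Once a typical
translate contains only $R$ uncovered points, the greedy bound charges a
further multiplicity of about $\log R$. If nearly all these points can be
covered $R$ at a time, the cost is only $O(1)$. The obstacle is a large set
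of uncovered points meeting every translate in at most $R$ points. We rule
this out by counting such sets, and use convex duality to pass the count
from one round of random translates to the next.

In Section~\ref{Sfinite} we fix notation and deal with sets whose
translates overlap heavily. Section~\ref{Ssparse} contains the counting
lemmas, and Section~\ref{Sround} the covering argument. We treat Abelian
groups in Section~\ref{Sab}, arbitrary finite groups in Section~\ref{Sgen},
and $\bbZ$ in Section~\ref{SZ}. The origins of the tools are discussed
where they are used. We have not optimized the constants.

\section{$G$ finite}\label{Sfinite}

Until Section~\ref{SZ}, $G$ is a group of order $n$ and $S\subseteq G$ has
$k$ elements, with $k$ large. We set
\[
 N:=n/k,\qquad L:=\log k,\qquad \kappa:=\kappa(S,G).
\]
Implied constants are absolute, and $o(\cdot)$ refers to $k\to\infty$,
uniformly in $G$ and $S$.

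The $n$ translates $gS$, counted with multiplicity, are called
\emph{blocks}, and are denoted by $v,v'$. Every point lies in exactly $k$
blocks. For $U\subseteq G$, let $\cov(U)$ be the least number of blocks
covering $U$, so that $\kappa=\cov(G)/N$.

A \emph{weighting} $W$ assigns a number $W_v\ge0$ to each block. We write
$|W|:=\sum_vW_v$ and $W(x):=\sum_{v\ni x}W_v$. To \emph{sample} $W$ is to
take each block $v$ independently with probability $1-e^{-W_v}$. Doing so,
and then covering the remaining points singly, we see that
\begin{equation}\label{round}
 \cov(U)\le|W|+\sum_{x\in U}e^{-W(x)}.
\end{equation}
Since $a-\binom a2\le\min\{a,1\}$ for integers $a\ge0$, every
$Y\subseteq G$ satisfies
\begin{equation}\label{bonf}
 \sum_{v:\,v\cap Y\ne\emptyset}W_v\ge\sum_{x\in Y}W(x)-\pi_W(Y),
 \qquad \pi_W(Y):=\sum_vW_v\binom{|Y\cap v|}2.
\end{equation}

Let $\rho(x,y)\in[0,1]$ be the number of blocks containing both $x$ and
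$y$, divided by $k$. Then $\rho(gx,gy)=\rho(x,y)$ and $\sum_y\rho(x,y)=k$.
The moments
\[
 m_i:=\frac1k\sum_{y\in G}\rho(x,y)^{i+1}
\]
do not depend on $x$. We have $m_0=1$ and, by Cauchy--Schwarz,
$m_1\ge1/N$.

We first show that covering is cheap if $\rho$ is large on a sizeable part
of $S$. The reason is that the points missed by random translates then
gather in a few blocks.

\begin{lemma}\label{Ldense}
Let $\emptyset\ne B\subseteq S$ and
$r:=|B|^{-2}\sum_{x,y\in B}\rho(x,y)$. If $rL\ge32\log(Lk/|B|)$, then
$\kappa\le L-\log(rL)+O(1)$.
\end{lemma}

\begin{proof}
Set $s:=L-\log(rL)$. Since $1/L\le r\le1$, we have $L/2\le s\le L$. Take
each block $v$ exactly $P_v$ times, where the $P_v$ are independent Poisson
variables with mean $s/k$. On average this uses $sN$ blocks. For $g\in G$
let
\[
 F_g:=\sum_vP_v\,\frac{|v\cap gB|}{|B|},
\]
which has mean $s$ and variance $sr$. Call $g$ \emph{deficient} if
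$F_g\le s-sr/2$. From $e^{-u}\le1-u+u^2/2$ for $u\ge0$ we obtain
$\E e^{-F_g/2}\le e^{-s/2+sr/8}$. Hence $g$ is deficient with probability
at most $e^{-sr/8}$.

Let $B'$ be the set of $x\in B$ with $\sum_{y\in B}\rho(x,y)\ge3r|B|/4$.
As $\rho\le1$, we have $|B'|\ge r|B|/4$. Suppose that $x\in gB'$, and
condition on $x$ being uncovered, that is, on $P_v=0$ for all $v\ni x$.
Then $F_g$ has mean at most $s-3sr/4$ and variance at most $sr$. By
Chebyshev's inequality, $g$ fails to be deficient with conditional
probability at most $16/(sr)$.

Each $x$ lies in $gB'$ for exactly $|B'|$ elements $g$. Call $x$
\emph{exceptional} if it is uncovered and fewer than half of these $g$ are
deficient. The expected number of exceptional points is at most
$ne^{-s}\cdot32/(sr)\le64N$, and we cover them singly.

Give the block $gS$ weight $2L/|B'|$ if $g$ is deficient, and weight $0$
otherwise. Every other uncovered point then has $W(x)\ge L$, while
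\[
 \E|W|\le\frac{2Ln}{|B'|}e^{-sr/8}
 \le8N\Bigl(\frac{Lk}{|B|}\Bigr)^2e^{-rL/16}\le8N.
\]
By \eqref{round}, these points cost at most $9N$ blocks on average. Thus
$\kappa\le s+73$.
\end{proof}

\begin{corollary}\label{Cdense}
\textup{(i)} If $m_1\ge(\log L)^2/L$, then
$\kappa\le L-2\log\log L+O(1)$.

\textup{(ii)} Let $R:=\lfloor L^{1/30}\rfloor$ and $\delta:=R^4/L$. If
$m_i>\delta^i$ for some $1\le i\le R^3$, then $\kappa\le L-4\log R+O(1)$.
\end{corollary}

\begin{proof}
For (i), take $B=S$ in Lemma~\ref{Ldense}. Averaging over the blocks gives
$r=(nk)^{-1}\sum_{x,y\in G}\rho(x,y)^2=m_1$.

For (ii), take the least such $i$, so that $m_i>\delta^i\ge\delta m_{i-1}$.
Let $B$ be the intersection of $i$ independent uniformly random blocks.
Then $\P(x,y\in B)=(\rho(x,y)/N)^i$. With $c:=nN^{-i}$, it follows that
\[
 \E|B|=c,\qquad \E|B|^2=ckm_{i-1},\qquad
 \E\sum_{x,y\in B}\rho(x,y)=ckm_i.
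\]
Hence some outcome satisfies
\[
 |B|^2\ge\sum_{x,y\in B}\rho(x,y)>\frac\delta2|B|^2+\frac{\delta^ik}2|B|.
\]
After a left translation, $B\subseteq S$. We have $rL\ge R^4/2$ and
$|B|\ge\delta^ik/2$, so $\log(Lk/|B|)=O(R^3\log R)=o(rL)$, and
Lemma~\ref{Ldense} applies.
\end{proof}

\begin{remark}
For Abelian $G$, the $m_i$ are normalized higher additive energies of $S$,
as studied by Schoen and Shkredov~\cite{SS}. Intersecting random translates
to find $B$ is a standard form of dependent random choice; compare the
sifting argument of Kelley and Meka~\cite{KM}.
\end{remark}

\section{Sparse sets in a finite group}\label{Ssparse}

Call a set \emph{$J$-sparse} if it meets every block in at most $J$ points,
and let $\spa_J(U)$ be the largest size of a $J$-sparse subset of $U$. By
taking blocks with more than $J$ new points for as long as possible, we get
\begin{equation}\label{greedy}
 \cov(U)\le|U|/J+\spa_J(U).
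\end{equation}

For $p:G\to[0,\infty)$, write $p(A):=\sum_{x\in A}p_x$ and $|p|:=p(G)$. If
$p\le1$, let $Y(p)$ be the random set containing each $x$ independently
with probability $p_x$. For $0<q\le1/2$, call $C\subseteq G$
\emph{$(J,q)$-thin} if $Y(q1_C)$ can be coupled with a random $J$-sparse set
$I\subseteq Y(q1_C)$ so that $\P(x\in I)\ge q/2$ for every $x\in C$. If $C$
is $(J,q)$-thin, then
\begin{equation}\label{thin}
 \E\spa_J(Y(p))\ge|p|/2\qquad\text{whenever }0\le p\le q1_C,
\end{equation}
as one sees by retaining each $x$ independently with probability $p_x/q$.

Our first lemma bounds
\[
 Z_J(X,\theta):=\sum_{I\subseteq X,\ I\ J\text{-sparse}}\theta^{|I|}
\]
when $X$ has no large thin subset. It is a version of the hard-core
container lemma of Campos and Samotij~\cite{CS}, and the proof is their
algorithm. We include it to obtain the form we need.

\begin{lemma}\label{Lcont}
Let $0<q\le1/2$ and $\theta\ge q$. If every $(J,q)$-thin subset of $X$ has
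at most $M$ elements, then
\[
 \log Z_J(X,\theta)\le\theta M+3\sqrt{q\theta}\,|X|.
\]
\end{lemma}

\begin{proof}
Set $\phi:=q/(1-q)$. Let $\mathcal F$ be a non-empty family of $J$-sparse
subsets of $X$, closed under taking subsets, with union $C$. Put
$Z(\mathcal F):=\sum_{I\in\mathcal F}\phi^{|I|}\ge1$, and choose
$I\in\mathcal F$ with probability $\phi^{|I|}/Z(\mathcal F)$. Given
$I\setminus\{x\}$, the probability that $x\in I$ is $0$ or $q$. Exposing
the points in turn, we can therefore couple $I$ to be a subset of
$Y(q1_C)$.

If $\P(x\in I)\ge q/2$ for all $x\in C$, then $C$ is thin, so $|C|\le M$,
and we call $\mathcal F$ a leaf. Otherwise, fix $x\in C$ with
$\P(x\in I)<q/2$ and give $\mathcal F$ the two children
\[
 \mathcal F_0:=\{I\in\mathcal F:x\notin I\},\qquad
 \mathcal F_1:=\{I\setminus\{x\}:x\in I\in\mathcal F\}.
\]
These are families of the same kind, with smaller unions. Clearly
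$Z(\mathcal F_0)\le Z(\mathcal F)$. Also
$\phi Z(\mathcal F_1)/Z(\mathcal F)<q/2$, so
$Z(\mathcal F_1)<Z(\mathcal F)/2$.

Grow a tree in this way from the family of all $J$-sparse subsets of $X$,
for which $Z\le(1-q)^{-|X|}\le2^{2q|X|}$. A leaf is determined by the set
$A$ of points at which the second child was taken, and $|A|\le2q|X|$. Every
$J$-sparse subset of $X$ is the union of such an $A$ and a member of the
corresponding leaf. Hence
\[
 Z_J(X,\theta)\le e^{\theta M}
 \sum_{A\subseteq X,\ |A|\le2q|X|}\theta^{|A|}
 \le e^{\theta M}(\theta/q)^{2q|X|}e^{q|X|}.
\]
Finally, $1+2\log u\le3\sqrt u$ for $u\ge1$.
\end{proof}

To show that a set is not thin we use a second moment argument. Let $\sim$
be any reflexive symmetric relation on $G$, and call $x$ and $y$ \emph{far}
if $x\not\sim y$. Given $p:G\to[0,1]$, put
\[
 \nu(x):=\sum_{y\sim x}\rho(x,y)p_y,\qquad
 \Delta_i(x):=\frac1{k^2}\sum_{v,v'\ni x}
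 p\bigl(\{y\in v\cap v':y\not\sim x\}\bigr)^i.
\]

\begin{lemma}\label{Lsample}
For every integer $j\ge2$ and every $\beta>0$,
\begin{multline*}
 \E\spa_J(Y(p))\le\frac{2J|p|}j+\frac1k\sum_{v:\,p(v)<\beta}p(v)\\
 +\sum_xp_x\biggl(\frac{j^2\nu(x)}\beta
 +\sum_{i=1}^{j-1}\Bigl(\frac j\beta\Bigr)^{2i}\Delta_i(x)\biggr).
\end{multline*}
\end{lemma}

\begin{proof}
Write $Y=Y(p)$, and call $v$ \emph{heavy} if $p(v)\ge\beta$. Let $t_v$
count the ordered $j$-tuples of pairwise far points of $Y\cap v$. For
$x\in v$, let $t_{v,x}$ count the $(y_2,\dots,y_j)\in(Y\cap v)^{j-1}$ for
which $x,y_2,\dots,y_j$ are pairwise far. Define
\[
 W_v:=\frac{t_v}{jk\,p(v)^{j-1}}\quad(v\text{ heavy}),\qquad
 Q_x:=\frac1k\sum_{\text{heavy }v\ni x}\frac{t_{v,x}}{p(v)^{j-1}},
\]
with $W_v:=0$ for the other blocks. Far points are distinct, so
$\E|W|\le|p|/j$ and $0\le\E Q_x\le1$, and $Q_x$ is independent of the event
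$x\in Y$.

If $x\in Y\cap v$ then $t_v\ge jt_{v,x}$. Thus $W(x)\ge Q_x$ on $Y$. A
$J$-sparse set $I$ has $\sum_{x\in I}W(x)\le J|W|$, so summing
$1\le2Q_x+(1-Q_x)^2$ over a largest $J$-sparse $I\subseteq Y$ gives
\[
 \spa_J(Y)\le2J|W|+\sum_{x\in Y}(1-Q_x)^2.
\]
Taking expectations,
\begin{equation}\label{sm}
 \E\spa_J(Y)\le\frac{2J|p|}j+\sum_xp_x\bigl(1-\E Q_x+\Var Q_x\bigr).
\end{equation}

A union bound over pairs of positions shows that
\[
 \sum_{x\in v}p_x\E t_{v,x}=\E t_v
 \ge p(v)^j-j^2p(v)^{j-2}\sum_{x,y\in v,\ x\sim y}p_xp_y.
\]
Dividing by $k\,p(v)^{j-1}$ and summing over the heavy blocks, we obtain
\[
 \sum_xp_x\E Q_x\ge|p|-\frac1k\sum_{v:\,p(v)<\beta}p(v)
 -\frac{j^2}\beta\sum_xp_x\nu(x).
\]

For the variance, disjoint tuples are independent. Two $(j-1)$-tuples can
share exactly $i$ points in at most $\binom{j-1}i^2i!\le j^{2i}$ patterns,
so
\[
 \frac{\Cov(t_{v,x},t_{v',x})}{(p(v)p(v'))^{j-1}}
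 \le\sum_{i=1}^{j-1}
 \biggl(\frac{j^2\,p(\{y\in v\cap v':y\not\sim x\})}{p(v)p(v')}\biggr)^i.
\]
Hence $\Var Q_x\le\sum_{i=1}^{j-1}(j/\beta)^{2i}\Delta_i(x)$. Substituting
these two bounds in \eqref{sm} proves the lemma.
\end{proof}

\section{Random translates}\label{Sround}

A \emph{packing} is a function $z:G\to[0,1]$ with $z(v)\le1$ for every
block $v$. Summing over all blocks, or over those containing $x$, gives
\begin{equation}\label{pack}
 |z|\le N,\qquad \sum_y\rho(x,y)z_y\le1.
\end{equation}
We write $h(z):=\sum_xz_x\log(1/z_x)$. Terms with $z_x=0$ are always read
as $0$.

The first round of our covering uses uniformly random blocks. The next
lemma says that a packing on the uncovered set loses entropy if its samples
have a property that is rare in $G$. The function $b$ measures that
property.

\begin{lemma}\label{Lfirst}
Let $\max\{1/N,1/L\}\le\zeta\le L^{-1/2}$ and $\ell:=\zeta L$. Let $b$ be a
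real function on the subsets of $G$ such that
\begin{equation}\label{rare}
 \sum_{Y\subseteq G}(\zeta/k)^{|Y|}e^{b(Y)}\le e^{K\zeta N}.
\end{equation}
Then some $\lceil(L-\ell)N\rceil$ blocks leave uncovered a set $U$ with
$|U|\le4Ne^\ell$, such that every packing $z$ supported on $U$ satisfies
\[
 h(z)+\zeta^{-1}\E b(Y(\zeta z))\le(\ell+K+O(1))N.
\]
\end{lemma}

\begin{proof}
Choose $t:=\lceil(L-\ell)N\rceil$ blocks independently and uniformly, and
let $U$ be the uncovered set. Then $\E|U|\le Ne^\ell$. Put $s:=t/N$ and
$s':=s/(1-\zeta)$, noting that $L-\ell\le s\le L$.

Write $\pi$ for $\pi_W$ when every $W_v$ is $1/k$. By \eqref{bonf}, a
random block meets a given set $Y$ with probability at least
$a:=(|Y|-\pi(Y))/N$. Since $1-a\le(1-\zeta)e^{(\zeta-a)/(1-\zeta)}$,
\[
 \P(Y\subseteq U)\le\exp\Bigl(t\Bigl(\log(1-\zeta)+\frac\zeta{1-\zeta}\Bigr)
 -s'\bigl(|Y|-\pi(Y)\bigr)\Bigr).
\]
The first term in the exponent is $sN(\zeta^2/2+O(\zeta^3))$. As
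$s\zeta^2\le1$, this equals $\zeta N(s\zeta/2+O(1))$. Set
\[
 \psi(Y):=|Y|\log(\zeta/k)+b(Y)+s'\bigl(|Y|-\pi(Y)\bigr),\qquad
 \Xi:=\sum_{Y\subseteq U}e^{\psi(Y)}.
\]
By Markov's inequality there is an outcome with $|U|\le4Ne^\ell$ and
$\Xi\le4\E\Xi$. Fix it. Using \eqref{rare} and $\zeta N\ge1$, we have
\begin{equation}\label{Xiup}
 \zeta^{-1}\log\Xi\le(K+s\zeta/2+O(1))N.
\end{equation}

Now let $z$ be a packing supported on $U$, and let $Y=Y(\zeta z)$. Jensen's
inequality gives $\log\Xi\ge H(Y)+\E\psi(Y)$, where $H$ is Shannon entropy.
Moreover, $\E|Y|=\zeta|z|$,
\[
 H(Y)\ge\zeta h(z)-\zeta|z|\log\zeta,\qquad
 \E\pi(Y)\le\frac{\zeta^2}{2k}\sum_vz(v)^2\le\frac{\zeta^2|z|}2.
\]
Since $s'(1-\zeta/2)\ge s+s\zeta/2\ge L-\ell+s\zeta/2$, it follows that
\[
 \zeta^{-1}\log\Xi\ge h(z)+\zeta^{-1}\E b(Y)-(\ell-s\zeta/2)|z|.
\]
Here $\ell-s\zeta/2\ge0$, so we may replace $|z|$ by $N$. On comparing with
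\eqref{Xiup}, the terms $s\zeta N/2$ cancel and the result follows.
\end{proof}

The second round uses a weighting adapted to $U$. Its cost is controlled by
a dual packing.

\begin{lemma}\label{Lsecond}
Let $R\ge3$ be an integer, $\ell\ge\log R$, and $U\subseteq G$ with
$|U|\le4Ne^\ell$. There are a packing $z$ supported on $U$ and a function
$z'$ with $0\le z'\le z$ such that
\begin{align}
 \cov(U)&\le h(z)+O(N),\label{s1}\\
 \cov(U)&\le\ell|z|-(|z|-|z'|)\log R+O(N),\label{s2}
\end{align}
and
\begin{equation}\label{s3}
 \E\spa_{4R^2}(Y(p))\ge|p|/2
 \qquad\text{whenever }0\le p\le z'/(R^4\ell).
\end{equation}
\end{lemma}

\begin{proof}
Put $D:=e^\ell$, $r:=1/(R^2\ell)$ and $q:=r/(RD)$. Choose a maximal
collection of disjoint $(R,q)$-thin subsets of $U$, each of size greater
than $DN/R$. There are at most $4R$ of them. Let $C$ be their union and
$X:=U\setminus C$. By maximality and Lemma~\ref{Lcont},
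\begin{equation}\label{ZX}
 \log Z_R(X,2Rr/D)\le2rN+12\sqrt2\,rN\le19rN.
\end{equation}

Let $\mu_x:=R/D$ on $X$ and $\mu_x:=0$ on $C$, and put
$\varphi_x(u):=\max\{e^{-u}-\mu_x,0\}$. Choose a weighting $W$ minimizing
\[
 |W|+\sum_{x\in U}\varphi_x(W(x)),
\]
and let $V$ be the minimum. The constant weighting $\ell/k$ shows that
$|W|\le V\le5\ell N$. Adding $1/k$ to every weight costs $N$, and
$\varphi_x(u+1)\le\varphi_x(u)/e$. Minimality therefore gives
$\sum_{x\in U}\varphi_x(W(x))\le2N$.

We first claim that
\begin{equation}\label{covV}
 \cov(U)\le V+O(N).
\end{equation}
Sample $W$, which uses at most $V$ blocks on average. Let
$X':=\{x\in X:e^{-W(x)}\le2R/D\}$. On $U\setminus X'$ we have
$e^{-W(x)}\le2\varphi_x(W(x))$, so on average at most $4N$ of these points
remain uncovered. Let $U'$ be the uncovered part of $X'$. Then
$\E|U'|\le8RN$, so by \eqref{greedy} it suffices to show that
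$\E\spa_R(U')=O(N)$.

By \eqref{bonf}, every $Y\subseteq X'$ has
$\P(Y\subseteq U')\le(2R/D)^{|Y|}e^{\pi_W(Y)}$. Hence, by \eqref{ZX}, the
sum
\[
 \Xi':=\sum_{Y\subseteq U',\ Y\ R\text{-sparse}}r^{|Y|}e^{-\pi_W(Y)}
\]
satisfies $\E\log\Xi'\le\log\E\Xi'\le19rN$. On the other hand, fix $U'$ and
an $R$-sparse $I\subseteq U'$. Let $Y$ contain each point of $I$
independently with probability $r/(1+r)$. Then
$\E\pi_W(Y)\le r^2R^2|W|/2\le3rN$, so
\[
 \log\Xi'\ge\log\bigl((1+r)^{|I|}\E e^{-\pi_W(Y)}\bigr)\ge r|I|/2-3rN.
\]
Thus $\E\spa_R(U')\le44N$, proving \eqref{covV}.

Next we dualize. Since each $\varphi_x$ is non-increasing, $V$ is the
minimum of the convex function $|W|+\sum_{x\in U}\varphi_x(u_x)$ over
$W\ge0$ and real $u_x\le W(x)$. These constraints are affine and strictly
feasible. By Lagrange duality~\cite[Theorem 28.2]{Rock}, there are
multipliers $z_x\ge0$, $x\in U$, such that
\[
 V=\inf_{W\ge0,\ u\in\mathbb R^U}\Bigl(\sum_vW_v\bigl(1-z(v)\bigr)
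 +\sum_{x\in U}\bigl(\varphi_x(u_x)+z_xu_x\bigr)\Bigr),
\]
where $z:=0$ outside $U$. The infimum is finite, so $z$ is a packing. Take
$W=0$ and $e^{-u_x}=\max\{z_x,\mu_x\}$, letting $u_x\to\infty$ if this
maximum is $0$. This gives
\begin{equation}\label{dual}
 V\le N+\sum_{x\in U}z_x\log\frac1{\max\{z_x,\mu_x\}},
\end{equation}
and \eqref{s1} follows from \eqref{covV}.

Let $z'$ equal $z$ on $\{x\in C:z_x\le R/D\}$, and $0$ elsewhere. At every
other point of $U$ we have $\max\{z_x,\mu_x\}\ge R/D$. The sum in
\eqref{dual} is therefore at most $h(z')+(\ell-\log R)(|z|-|z'|)$. From
$u\log(1/u)\le\ell u+1/D$ we get $h(z')\le\ell|z'|+4N$, which proves
\eqref{s2}.

Finally, $z'/(R^4\ell)\le q1_C$. Apply \eqref{thin} to each of the thin
sets forming $C$. A union of at most $4R$ sets that are $R$-sparse is
$4R^2$-sparse, so \eqref{s3} follows.
\end{proof}

\begin{corollary}\label{Cmain}
Let $\zeta$, $\ell$ and $b$ be as in Lemma~\ref{Lfirst}, with $K=O(1)$, and
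let $3\le R\le e^\ell$ be an integer. There are a packing $z$ and a
function $0\le z'\le z$ satisfying \eqref{s3}, such that $L-\kappa$ is at
least
\begin{equation}\label{max}
 \max\biggl\{\frac{\E b(Y(\zeta z))}{\zeta N},\
 \Bigl(1-\frac{|z'|}N\Bigr)\log R,\
 \Bigl(1-\frac{|z|}N\Bigr)\ell\biggr\}-O(1).
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{Lsecond} to the set $U$ from Lemma~\ref{Lfirst}. We have
$L-\kappa\ge\ell-\cov(U)/N-1$. The first bound follows from \eqref{s1} and
Lemma~\ref{Lfirst}. The second follows from \eqref{s2} and $|z|\le N$, and
the third from \eqref{s2} and $|z'|\le|z|$.
\end{proof}

\section{$G$ Abelian}\label{Sab}

In an Abelian group, the blocks $g+S$ and $g'+S$ have exactly $k\rho(g,g')$
common points. Hence, for every $x$,
\begin{equation}\label{sym}
 \frac1{k^2}\sum_{v,v'\ni x}\Bigl(\frac{|v\cap v'|}k\Bigr)^i
 =\frac1{nk}\sum_{g,g'\in G}\rho(g,g')^{i+1}=m_i.
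\end{equation}
Indeed, the left side does not depend on $x$, and so equals its average
over $x$. This is our only use of commutativity.

\begin{theorem}\label{Tab}
If $S$ is a $k$-element subset of a finite Abelian group $G$, then
\[
 \kappa(S,G)\le\log k-\tfrac1{90}\log\log k+O(1).
\]
\end{theorem}

\begin{proof}
Set
\[
 R:=\lfloor L^{1/30}\rfloor,\qquad \delta:=R^4/L,\qquad
 \zeta:=R^{12}/L,\qquad \ell:=R^{12}.
\]
By Corollary~\ref{Cdense}(ii) we may assume that $m_i\le\delta^i$ for
$1\le i\le R^3$. In particular $1/N\le m_1\le\zeta$, so $\zeta$ is in the
range required by Lemma~\ref{Lfirst}.

Apply Lemma~\ref{Lsample} with $\sim$ the relation of equality, $J=4R^2$,
$j=R^3$, $\beta=\zeta/R$, and $p$ constant with value $q:=\beta/k$. Every
block has $p(v)=\beta$, and $j^2\nu(x)/\beta=j^2/k\le1/R$. By \eqref{sym},
\[
 (j/\beta)^{2i}\Delta_i(x)\le(j^2\delta/\beta)^i=R^{-i}
 \qquad(1\le i<j).
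\]
Thus $\E\spa_J(Y(p))=O(qn/R)$. By \eqref{thin}, every $(J,q)$-thin set has
size $O(n/R)$. Lemma~\ref{Lcont} now gives
\[
 \log Z_J(G,R\zeta/k)=O(\zeta N).
\]

Let $b(Y):=\spa_J(Y)\log R$. Splitting each $Y$ into a largest $J$-sparse
subset and the rest, we obtain
\[
 \sum_{Y\subseteq G}(\zeta/k)^{|Y|}e^{b(Y)}
 \le Z_J(G,R\zeta/k)\,(1+\zeta/k)^n=e^{O(\zeta N)}.
\]
So Corollary~\ref{Cmain} applies. Since $\zeta R^4\ell=R^{28}/L\le1$, we
may take $p=\zeta z'$ in \eqref{s3}, and find that
\[
 \E b(Y(\zeta z))\ge\E b(Y(\zeta z'))\ge\tfrac12\zeta|z'|\log R.
\]
With $u:=|z'|/N$, the first two terms of \eqref{max} give
\[
 L-\kappa\ge\max\{u/2,1-u\}\log R-O(1)\ge\tfrac13\log R-O(1).\qedhere
\]
\end{proof}

This proves \eqref{new2}. A lower bound of the same form is given in
Section~\ref{SZ}.

\section{$G$ arbitrary}\label{Sgen}

Without \eqref{sym}, the higher moments $m_i$ no longer control the
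intersections of blocks. We can still use $m_1$, at the price of a much
smaller $R$.

\begin{theorem}\label{Tgen}
If $S$ is a $k$-element subset of any finite group $G$, then
\[
 \kappa(S,G)\le\log k-\bigl(\tfrac1{12}-o(1)\bigr)\log\log\log k.
\]
\end{theorem}

\begin{proof}
Put $\Lambda:=\log L$ and
\[
 R:=\lfloor\Lambda^{1/4}\rfloor,\quad \gamma:=\Lambda^{-2},\quad
 \eps:=\Lambda^7/L,\quad \zeta:=\Lambda^{12}/L,\quad \ell:=\Lambda^{12}.
\]
By Corollary~\ref{Cdense}(i) we may assume that $m_1\le\Lambda^2/L$. Again
$\zeta$ is in the range required by Lemma~\ref{Lfirst}. Let $x\sim y$ mean
that $\rho(x,y)\ge\eps$. For every $y$,
\begin{equation}\label{near}
 \sum_{x\sim y}\rho(x,y)\le km_1/\eps\le k\Lambda^{-5}.
\end{equation}

For $A\subseteq G$ define
\[
 F_A(x):=\frac2\zeta\sum_{y\in A,\ y\not\sim x}\rho(x,y),\qquad
 \Gamma(A):=\{x\in G:F_A(x)\le1-\gamma/2\}.
\]
Let $\Gamma'(A):=\Gamma(A)$ if $|\Gamma(A)|\le n/R$, and
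$\Gamma'(A):=\emptyset$ otherwise. Set
\[
 b(Y):=\max_{A\subseteq Y}|(Y\setminus A)\cap\Gamma'(A)|\,\log R.
\]
Bounding the maximum by a sum over $A$, we have
\[
 \sum_{Y\subseteq G}(\zeta/k)^{|Y|}e^{b(Y)}
 \le\sum_{A\subseteq G}(\zeta/k)^{|A|}(1+\zeta/k)^n(1+R\zeta/k)^{n/R}
 \le e^{3\zeta N}.
\]
Take $z$ and $z'$ from Corollary~\ref{Cmain}. By the third term of
\eqref{max}, we may assume that
\begin{equation}\label{flat}
 |z|\ge(1-\Lambda^{-5})N.
\end{equation}
Call $x$ \emph{crowded} if $\sum_{y\sim x}\rho(x,y)z_y>\gamma$. We shall
show that $z'$ has little mass off the crowded points, and that the crowded
points make $b$ large.

Let $z''$ equal $z'$ at the points that are not crowded, and $0$ elsewhere.
Put $\eta:=1/(R^4\ell)$, and apply Lemma~\ref{Lsample} with $p=\eta z''$,
$J=4R^2$, $j=R^3$ and $\beta=\eta/R$. The first two terms in its bound sum
to at most $9\eta N/R$. Whenever $p_x>0$ we have
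$j^2\nu(x)/\beta\le R^7\gamma\le1/R$. Since $p(v)\le\eta$, it follows from
\eqref{pack} that
\[
 \Delta_i(x)\le\eta^{i-1}\Delta_1(x)
 =\eta^{i-1}\sum_{y\not\sim x}\rho(x,y)^2p_y\le\eps\eta^i.
\]
Therefore
\[
 \sum_{i=1}^{j-1}(j/\beta)^{2i}\Delta_i(x)\le\eps j(R^{12}\ell)^j
 =\exp\bigl(-\Lambda+O(\Lambda^{3/4}\log\Lambda)\bigr)=o(1).
\]
Thus $\E\spa_{4R^2}(Y(p))=o(\eta N)$, and \eqref{s3} gives
\begin{equation}\label{zpp}
 |z''|=o(N).
\end{equation}

Now let $Y=Y(\zeta z)$, and form $A$ by retaining each point of $Y$
independently with probability $1/2$. By \eqref{pack}, for every $x$,
\[
 f(x):=\E F_A(x)=\sum_{y\not\sim x}\rho(x,y)z_y\le1,\qquad
 \Var F_A(x)\le2\eps/\zeta=2\Lambda^{-5}.
\]
By \eqref{near} and \eqref{flat},
$\sum_xf(x)\ge k|z|(1-\Lambda^{-5})\ge n(1-2\Lambda^{-5})$. Hence
\[
 \E|\Gamma(A)|\le\frac4{\gamma^2}\sum_x\E(1-F_A(x))^2
 \le4\Lambda^4\sum_x\bigl(1-f(x)+2\Lambda^{-5}\bigr)\le\frac{16n}\Lambda.
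\]
This is $o(n/R)$, so $\Gamma'(A)=\Gamma(A)$ with probability $1-o(1)$.

If $x$ is crowded, then \eqref{pack} gives $f(x)\le1-\gamma$, and so
$\P(x\notin\Gamma(A))\le8/\Lambda$ by Chebyshev's inequality. Also
$\P(x\in A)\le\zeta$. Thus $\P(x\in\Gamma'(A)\setminus A)=1-o(1)$,
uniformly over crowded $x$. Given $A$, each $x\notin A$ belongs to $Y$ with
probability at least $\zeta z_x/2$. Using \eqref{zpp}, we conclude that
\[
 \E b(Y)\ge(1-o(1))\frac{\zeta\log R}2\sum_{x\text{ crowded}}z_x
 \ge\frac{\zeta\log R}2\bigl(|z'|-o(N)\bigr).
\]
As in the proof of Theorem~\ref{Tab}, the first two terms of \eqref{max}
now give $L-\kappa\ge(\frac13-o(1))\log R$, as required.
\end{proof}

\begin{remark}
In the definition of $b$, one part of $Y$ determines a small set containing
much of the rest. This way of counting goes back to Kleitman and
Winston~\cite{KW}.
\end{remark}

Theorem~\ref{Tgen} proves \eqref{new1}, so $\log k-\sigma_k\to\infty$. We
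do not know whether non-Abelian groups can really be harder to cover.

\begin{question}
Is $\log k-\sigma_k$ of order $\log\log k$?
\end{question}

\section{$G=\bbZ$}\label{SZ}

For a finite non-empty $S\subset\bbZ$, let $\tau(S,n)$ be the least number
of translates of $S$ covering $\{1,\dots,n\}$, and set
$\kappa(S,\bbZ):=\lim_{n\to\infty}|S|\tau(S,n)/n$. In the notation
of~\cite{BJR}, the supremum of $\kappa(S,\bbZ)$ over $k$-sets is
$1/\alpha_k$. Newman~\cite{Newman} proved that $1/\alpha_k\sim\log k$. We
shall use the comparison
\begin{equation}\label{lin}
 \kappa(S,\bbZ)\le\kappa(S,\bbZ_n)\le(1+d/n)\,\kappa(S,\bbZ),
\end{equation}
valid when $S$ has diameter at most $d<n$; see
\cite[Lemmas 6.1 and 6.5]{BJR}.

\begin{theorem}\label{TZ}
As $k\to\infty$,
\[
 \log k-10\log\log k-O(1)\le\frac1{\alpha_k}\le\sigma_k^{\rm ab}
 \le\log k-\tfrac1{90}\log\log k+O(1).
\]
\end{theorem}

\begin{proof}
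The last two inequalities follow from \eqref{lin} and Theorem~\ref{Tab}.
For the first, we keep track of the error term in the random construction
of \cite[Theorems 4.7 and 6.6]{BJR}. With $L=\log k$, put
\[
 d:=\lceil kL\rceil,\qquad n:=\lceil kL^2\rceil,\qquad
 t:=\lfloor(L-10\log L)n/k\rfloor=\Theta(L^3).
\]
Let $P:=\{1,\dots,d\}\subset\bbZ_n$, and let $S_0$ contain each point of
$P$ independently with probability $k/d\le1/L$.

Fix $T\subset\bbZ_n$ with $|T|=t$. The sets $A_x:=(x-T)\cap P$ have average
size $td/n$, so at least $n/(L+1)$ values of $x$ have
$|A_x|\le(1+1/L)td/n$. The set $x-T$ meets $y-T$ for at most $t^2$ values
of $y$. We can therefore select $\Omega(kL^{-5})$ of these $x$ with the
$A_x$ pairwise disjoint. The selected points lie outside $T+S_0$
independently, each with probability at least
\[
 (1-k/d)^{(1+1/L)td/n}\ge\exp\bigl(-(1+1/L)^2(L-10\log L)\bigr)
 =\Omega(L^{10}/k).
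\]
Hence $\P(T+S_0=\bbZ_n)\le e^{-\Omega(L^5)}$.

There are at most $n^t=e^{O(L^4)}$ choices of $T$, and
$\P(|S_0|\ge k)\to1/2$. So for large $k$ some outcome has $|S_0|\ge k$ and
$\tau(S_0,\bbZ_n)>t$. Any $k$-subset $S$ of it has
$\kappa(S,\bbZ_n)\ge L-10\log L$. Since $d/n=O(1/L)$, the result follows
from \eqref{lin}.
\end{proof}

The two constants in Theorem~\ref{TZ} are far apart, which leaves a final
question.

\begin{question}
Does $(\log k-1/\alpha_k)/\log\log k$ converge, and if so, to what?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} D. Barnes and S. Jaffe, Cubes in the torus, preprint (2026),
arXiv:2608.16883.

\bibitem{BH} E. Berger and R. Holzman, A sharp bound on the integrality gap
in the 3-set cover problem, preprint (2026), arXiv:2606.16921.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, On covering by
translates of a set, \emph{Random Structures Algorithms} \textbf{38}
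(2011), 33--67.

\bibitem{CS} M. Campos and W. Samotij, Towards an optimal hypergraph
container lemma, arXiv:2408.06617.

\bibitem{DF} R. Duh and M. F\"urer, Approximation of $k$-set cover by
semi-local optimization, \emph{Proc. 29th ACM Symposium on Theory of
Computing} (1997), 256--264.

\bibitem{Johnson} D. S. Johnson, Approximation algorithms for combinatorial
problems, \emph{J. Comput. System Sci.} \textbf{9} (1974), 256--278.

\bibitem{KM} Z. Kelley and R. Meka, Strong bounds for 3-progressions,
\emph{Proc. 64th IEEE Symposium on Foundations of Computer Science} (2023).

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs
without 4-cycles, \emph{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{Lorentz} G. G. Lorentz, On a problem of additive number theory,
\emph{Proc. Amer. Math. Soc.} \textbf{5} (1954), 838--841.

\bibitem{Lovasz} L. Lov\'asz, On the ratio of optimal integral and
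fractional covers, \emph{Discrete Math.} \textbf{13} (1975), 383--390.

\bibitem{Newman} D. J. Newman, Complements of finite sets of integers,
\emph{Michigan Math. J.} \textbf{14} (1967), 481--486.

\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton
University Press, 1970.

\bibitem{SS} T. Schoen and I. D. Shkredov, Higher moments of convolutions,
\emph{J. Number Theory} \textbf{133} (2013), 1693--1737.

\bibitem{Stein} S. K. Stein, Two combinatorial covering theorems,
\emph{J. Combin. Theory Ser. A} \textbf{16} (1974), 391--397.

\end{thebibliography}

\end{document}
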